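\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\GKab}{G_K^{\mathrm{ab}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Af}{\mathbb{A}_{K,f}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Ind}{Ind}

\title{Euler factors and $K$-theory of Bost-Connes $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Takeishi says that number fields with isomorphic Bost-Connes $C^*$-algebras have the same Dedekind zeta function.
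We give a short proof which uses neither primitive ideals nor traces.
We compute the complexified $K_0$-group of the whole algebra, and read off from it how primes split in abelian extensions.
\end{abstract}

\maketitle

\section{Introduction}
The Bost-Connes system of a number field $K$ consists of a $C^*$-algebra $A_K$ and a time evolution whose partition function is $\zeta_K$ (cf.~\cite{LLN}).
Takeishi \cite[Theorem 1.1]{T2} discovered that $\zeta_K$ can still be recovered after the time evolution is forgotten.
The purpose of this paper is to give a simpler proof of this result, in the following form.
Here $\KK$ is the algebra of compact operators.

\begin{thm} \label{main1}
Suppose that number fields $K$ and $L$ satisfy $A_K \cong A_L$, or only $A_K \otimes \KK \cong A_L \otimes \KK$.
Then there is a norm-preserving bijection between the finite primes of $K$ and those of $L$.
In particular, $\zeta_K=\zeta_L$.
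\end{thm}

The proof rests on one computation (Theorem \ref{main2}).
The space $K_0(A_K) \otimes \CC$ has a basis indexed by the characters $\chi$ of the abelianized absolute Galois group $\GKab$.
Each prime $\p$ gives an ideal of the algebra, and on $K_0 \otimes \CC$ the inclusion of this ideal is diagonal, with entries $1-\overline{\chi(\p)}$.
These are inverse Euler factors at $s=0$, and they vanish exactly when $\p$ splits completely in the field cut out by $\chi$.
This splitting information determines the norm of $\p$.

We know of two earlier approaches.
The one in \cite{T2} starts from the description of the primitive ideal space in \cite{T1}.
It locates the primes among the second maximal primitive ideals, identifies a subquotient for each prime, studies its unbounded traces using the Baum-Connes conjecture, and concludes by a theorem of Stuart-Perlis \cite{SP} (see also Remark \ref{units}).
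Kubota-Takeishi \cite{KT} use the same analysis of primitive ideals.
They reconstruct the underlying semigroup action from the ordered $K$-groups of the subquotients for all finite sets of primes and the boundary maps between them.
Together with \cite{CdSLMS, CLMS}, this gives the stronger conclusion $K \cong L$.
We do not need primitive ideals, traces, the $K$-theory of subquotients or the order on $K_0$.
Our main tools are the Pimsner-Voiculescu sequence and classical class field theory.
One more paragraph also gives $K \cong L$ (Corollary \ref{fields}).

Several ingredients are borrowed.
The plan of attaching ideals to primes and then applying $K$-theory is that of \cite{T2}, which was inspired by Li \cite{Li}.
Lemma \ref{open} is a form of the orbit closure computation of Laca-Raeburn \cite{LR} and \cite[Lemma 3.12]{T1}.
Proposition \ref{primes} is known from \cite{T2} and \cite[Section 2.3]{KT}; we prove it instead by a connectedness argument which is folklore for gauge actions.
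The functions in Lemma \ref{free} are the usual test functions for Tate's zeta integrals \cite{Tate}, and the Pimsner-Voiculescu sequence was applied to the local analogue of $A_K$ in \cite[Section 4.1]{T3}.
Reading the norm from the abelian extensions of a local field is a standard step in anabelian geometry.

Section \ref{defn} fixes the notation.
In Section \ref{pf} we carry out three independent steps, on arithmetic, on ideals and on $K_0$-groups, and then combine them.

\section{Definitions of Bost-Connes $C^*$-algebras} \label{defn}
We follow \cite{LLN} and \cite[Section 2]{T2}.
For a number field $K$, let $\cP_K$ be the set of finite primes, $J_K$ the group of fractional ideals, and $K_+^*$ the group of totally positive elements.
For $\p \in \cP_K$, let $K_\p$ be the completion, $\cO_\p$ its integer ring, $\pi_\p$ a prime element, and $N\p$ the norm.
Let $\Af$ be the ring of finite adeles and $\hat{\cO}_K = \prod_\p \cO_\p$.
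The Artin map $\Af^* \to \GKab$, $a \mapsto [a]$, is surjective and is trivial on $K_+^*$.

The group $\Af^*$ acts on $\Af \times \GKab$ by $a(\rho,\alpha) = (a\rho,[a]^{-1}\alpha)$.
Dividing by $\hat{\cO}_K^*$, we get an action of $J_K = \Af^*/\hat{\cO}_K^*$ on the totally disconnected locally compact Hausdorff space
\begin{equation*}
X_K = \Af \times_{\hat{\cO}_K^*} \GKab .
\end{equation*}
The translates of the compact open set $Y_K = \{[\rho,\alpha] \mid \rho \in \hat{\cO}_K\}$ cover $X_K$.

\begin{dfn}
The {\it Bost-Connes $C^*$-algebra} of $K$ is the full corner $A_K = 1_{Y_K}(C_0(X_K) \rtimes J_K)1_{Y_K}$.
\end{dfn}

For a $J_K$-invariant open set $\Omega \subset X_K$ and a finite set $F \subset \cP_K$, put
\begin{equation*}
B(\Omega) = (C_0(\Omega) \rtimes J_K) \otimes \KK, \qquad
\Omega_F = \{[\rho,\alpha] \in X_K \mid \rho_\p \neq 0 \text{ for all } \p \in F\}.
\end{equation*}
We write $B_K = B(X_K)$, $\Omega_\p = \Omega_{\{\p\}}$ and $B_\p = B(\Omega_\p)$.
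Thus $B_\p$ is an ideal of $B_K$ (ideals of $C^*$-algebras are always closed and two-sided).
A separable $C^*$-algebra is stably isomorphic to each of its full corners \cite{Br}, so $B_K \cong A_K \otimes \KK$.

\section{Proof of the Main Theorem} \label{pf}

\subsection{Arithmetic preparations}
For any subset $S \subset \cP_K$, let $K^S$ be the largest abelian extension of $K$ in which all primes of $S$ split completely, and let
\begin{equation*}
d_K(S) = [K^S:K] \in \{1,2,\dots,\infty\}.
\end{equation*}
Characters $\chi$ of $\GKab$ are assumed to be continuous, and we write $\chi(a) = \chi([a])$ for $a \in \Af^*$.
Put $\chi(\p) = \chi(\pi_\p)$ if $\chi$ is unramified at $\p$, that is, trivial on $\cO_\p^*$, and put $\chi(\p)=0$ otherwise.
Then $\chi(\p)=1$ means that $\chi$ is trivial on the decomposition group of $\p$, which is the closure of $[K_\p^*]$.
Therefore
\begin{equation} \label{count}
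d_K(S) = \#\{\chi \mid \chi(\p) = 1 \text{ for all } \p \in S\}.
\end{equation}

For a finite abelian extension $M/K$, let $M_\p = MK_\p$, and let $\Spl(M) \subset \cP_K$ be the set of primes which split completely in $M$.
We use two classical theorems.
\begin{itemize}
\item (Bauer, \cite[Chapter VII, (13.9)]{N}.) If $\Spl(M_1) \subset \Spl(M_2)$, then $M_2 \subset M_1$.
\item (Grunwald-Wang, \cite[Chapter X, Theorem 5]{AT}.) Every character of $K_\p^*$ of finite order is the restriction of a character of $\GKab$.
Hence every finite abelian extension of $K_\p$ is of the form $M_\p$.
We prescribe nothing about $[M:K]$, so there is no exceptional case.
\end{itemize}

\begin{prop} \label{norm}
Let $\p \mapsto \p'$ be a bijection $\cP_K \to \cP_L$ such that $d_K(S) = d_L(S')$ for every $S \subset \cP_K$, where $S'$ is the image of $S$.
Then $N\p = N\p'$ for every $\p$.
\end{prop}
\begin{proof}
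Let $M/K$ be a finite abelian extension and $S = \Spl(M)$.
By Bauer's theorem, $M = K^S$.
Put $M' = L^{S'}$, so that $[M':L] = [M:K]$.
The decomposition field of $\p$ in $M$ is $K^{S \cup \{\p\}}$, and that of $\p'$ in $M'$ is $L^{S' \cup \{\p'\}}$.
Hence
\begin{equation} \label{local}
[M_\p:K_\p] = \frac{d_K(S)}{d_K(S \cup \{\p\})} = [M'_{\p'}:L_{\p'}] \quad \text{for every } \p.
\end{equation}
In particular, $\Spl(M') = \Spl(M)'$.
Since $\Spl(M_1M_2) = \Spl(M_1) \cap \Spl(M_2)$, Bauer's theorem also gives $(M_1M_2)' = M_1'M_2'$.

Call a prime power $n = \ell^r > 1$ {\it admissible} for $\p$ if $K_\p$ has two abelian extensions of degree $n$ whose composite has degree $n^2$.
By the Grunwald-Wang theorem, such extensions are completions of some $M_1$ and $M_2$.
Applying \eqref{local} to $M_1$, $M_2$ and $M_1M_2$, we see that $n$ is then admissible for $\p'$.
By symmetry, $\p$ and $\p'$ have the same admissible numbers.

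It remains to see that these numbers determine $N\p$.
Two extensions as above intersect in $K_\p$.
So one of them does not contain the unramified extension of degree $\ell$, and is therefore totally ramified.
Conversely, a totally ramified abelian extension of degree $n$ and the unramified extension of degree $n$ form such a pair.
By local class field theory, $n$ is thus admissible if and only if $\cO_\p^*$ has an open subgroup of index $n$.
Now $\cO_\p^*$ is the product of a cyclic group of order $N\p-1$ and an infinite pro-$p$ group, where $p$ is the residue characteristic.
So $p$ is the only prime all of whose powers are admissible, and $N\p-1$ is the least common multiple of the admissible numbers prime to $p$.
\end{proof}

\subsection{Ideals generated by projections}
We show that the ideals $B_\p$ can be recognized inside $B_K$.

\begin{lem} \label{open}
Every invariant open set $\Omega \subset X_K$ is a union of sets $\Omega_F$.
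\end{lem}
\begin{proof}
Since the Artin map is surjective, every orbit contains a point of the form $[\rho,1]$, and it is enough to consider such points.
Let $[\rho,1] \in \Omega$.
Choose an integer $m \geq 1$ with $[\rho + m\hat{\cO}_K,1] \subset \Omega$.
The set $F = \{\p \mid \rho_\p \notin m\cO_\p\}$ is finite, and $[\rho,1] \in \Omega_F$.
We claim that $\Omega_F \subset \Omega$.

Let $[\sigma,1] \in \Omega_F$.
The set $\{a \in \Af \mid a\sigma \in \rho + m\hat{\cO}_K\}$ is open.
It is nonempty, since we can take $a_\p = \rho_\p/\sigma_\p$ for $\p \in F$ and $a_\p = 0$ otherwise.
Moreover, $K_+^*$ is dense in $\Af$: the field $K$ is dense by the Chinese remainder theorem, and $k+n!$ is totally positive for large $n$ and tends to $k$ in $\Af$ for each $k \in K$.
So the above set contains some $k \in K_+^*$.
Then $(k)[\sigma,1] = [k\sigma,1] \in \Omega$, and hence $[\sigma,1] \in \Omega$.
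\end{proof}

\begin{lem} \label{proj}
An ideal of $B_K$ is generated by projections if and only if it is $B(\Omega)$ for an invariant open set $\Omega \subset X_K$.
\end{lem}
\begin{proof}
The ideal $B(\Omega)$ is generated by $C_0(\Omega) \otimes \KK$, which is the closed span of its projections.

Conversely, every ideal of $B_K$ is $\cI \otimes \KK$ for an ideal $\cI$ of $C_0(X_K) \rtimes J_K$.
Suppose that it is generated by projections, and let $e$ be one of them.
The group $\hat{J}_K \cong \mathbb{T}^{\cP_K}$ acts on $B_K$ by the dual action on the first factor.
The norm of the projection $\gamma(e)$ modulo $\cI \otimes \KK$ is a continuous $\{0,1\}$-valued function of $\gamma \in \hat{J}_K$ which vanishes at $\gamma=1$.
As $\hat{J}_K$ is connected, it vanishes identically.
So $\cI$ is invariant under $\hat{J}_K$, and hence under the conditional expectation $E$ onto $C_0(X_K)$, which is the average over $\hat{J}_K$.

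Write $\cI \cap C_0(X_K) = C_0(\Omega)$.
Then $\Omega$ is invariant and $C_0(\Omega) \rtimes J_K \subset \cI$.
If $b \in \cI$, then $E(b^*b) \in C_0(\Omega)$.
The conditional expectation of the quotient $C_0(X_K \setminus \Omega) \rtimes J_K$ is faithful, so $b$ vanishes in this quotient.
Thus $\cI = C_0(\Omega) \rtimes J_K$.
\end{proof}

\begin{prop} \label{primes}
For every isomorphism $\theta \colon B_K \to B_L$, there is a bijection $\p \mapsto \p'$ from $\cP_K$ to $\cP_L$ with $\theta(B_\p) = B_{\p'}$.
\end{prop}
\begin{proof}
By Lemma \ref{proj}, $\theta$ induces an order isomorphism between the invariant open sets of $X_K$ and those of $X_L$.
So it suffices to characterize the sets $\Omega_\p$ by the order.

Let $1_F$ be the adele which is $1$ on $F$ and $0$ elsewhere.
The point $[1_F,1]$ lies in $\Omega_{F_1}$ if and only if $F_1 \subset F$.
Hence $\Omega_F \subset \Omega_{F_1}$ if and only if $F_1 \subset F$, and by Lemma \ref{open}, $\Omega_F$ is the smallest invariant open set containing $[1_F,1]$.
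Thus $\Omega_F$ is not a union of strictly smaller invariant open sets.
By Lemma \ref{open} again, only the sets $\Omega_F$ have this property.
The sets $\Omega_\p$ are the maximal ones among them after removing $\Omega_\emptyset = X_K$.
\end{proof}

\subsection{$K_0$-groups of the crossed products}
For a totally disconnected locally compact space $Z$, let $C_c^\infty(Z)$ be the space of locally constant complex functions with compact support.
Let $R = \CC[J_K]$.
It is the Laurent polynomial ring in variables $t_\p$ ($\p \in \cP_K$).
If $\Omega \subset X_K$ is invariant and open, $R$ acts on $C_c^\infty(\Omega)$ by $(t_\p f)(x) = f(\p^{-1}x)$.

\begin{lem} \label{free}
The $R$-module $C_c^\infty(X_K)$ has a basis $(f_\chi)$, indexed by the characters of $\GKab$, such that for every $\p$ the elements $(1-\overline{\chi(\p)}\,t_\p)f_\chi$ form a basis of the submodule $C_c^\infty(\Omega_\p)$.
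\end{lem}
\begin{proof}
The group $\GKab$ acts on $X_K$ by translation in the second coordinate.
This action commutes with $J_K$ and preserves $\Omega_\p$, and each element of $C_c^\infty(X_K)$ is fixed by an open subgroup.
So both modules are the direct sums of their eigenspaces, and we may treat one character $\chi$ at a time.

The corresponding eigenspace of $C_c^\infty(X_K)$ consists of the functions $[\rho,\alpha] \mapsto \chi(\alpha)\phi(\rho)$, where $\phi \in C_c^\infty(\Af)$ satisfies $\phi(u\rho) = \chi(u)\phi(\rho)$ for all $u \in \hat{\cO}_K^*$.
The space $C_c^\infty(\Af)$ is the restricted tensor product of the spaces $C_c^\infty(K_\p)$ with respect to the vectors $1_{\cO_\p}$.
Hence the eigenspace is the restricted tensor product of the spaces
\begin{equation*}
V_\p = \{\phi \in C_c^\infty(K_\p) \mid \phi(ux) = \chi(u)\phi(x) \text{ for all } u \in \cO_\p^*\}.
\end{equation*}
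The variable $t_\p$ acts only on the factor $V_\p$, by $(t_\p\phi)(x) = \chi(\pi_\p)\phi(\pi_\p^{-1}x)$.
The eigenspace of $C_c^\infty(\Omega_\p)$ is obtained by replacing this one factor with $V_\p^0 = \{\phi \in V_\p \mid \phi(0) = 0\}$.

Let $\varepsilon_\p$ be the function which equals $\chi$ on $\cO_\p^*$ and $0$ elsewhere.
An element of $V_\p^0$ is supported on finitely many sets $\pi_\p^n\cO_\p^*$, and on each of them it is a multiple of $t_\p^n\varepsilon_\p$.
So $V_\p^0$ is freely generated by $\varepsilon_\p$ over $\CC[t_\p^{\pm1}]$.
If $\chi$ is ramified at $\p$, then $V_\p = V_\p^0$, and we put $\phi_\p = \varepsilon_\p$.
Otherwise we put $\phi_\p = 1_{\cO_\p}$; the functions $t_\p^n\phi_\p = \chi(\p)^n 1_{\pi_\p^n\cO_\p}$ ($n \in \Z$) then form a $\CC$-basis of $V_\p$.
In both cases $V_\p$ is freely generated by $\phi_\p$ over $\CC[t_\p^{\pm1}]$, and
\begin{equation*}
\varepsilon_\p = (1-\overline{\chi(\p)}\,t_\p)\phi_\p .
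\end{equation*}
Therefore the functions $f_\chi([\rho,\alpha]) = \chi(\alpha)\prod_\p \phi_\p(\rho_\p)$ have the required properties.
\end{proof}

We abbreviate $K_i(\,\cdot\,) \otimes \CC$ to $K_i(\,\cdot\,)_\CC$.
Since $\Omega$ is totally disconnected, we have $K_0(C_0(\Omega))_\CC = C_c^\infty(\Omega)$ and $K_1(C_0(\Omega)) = 0$.

\begin{lem} \label{pv}
If $C_c^\infty(\Omega)$ is a free $R$-module, then the inclusion $C_0(\Omega) \subset C_0(\Omega) \rtimes J_K$ induces an isomorphism
\begin{equation*}
C_c^\infty(\Omega) \Big/ \sum_{\p} (1-t_\p)C_c^\infty(\Omega) \cong K_0(B(\Omega))_\CC .
\end{equation*}
\end{lem}
\begin{proof}
Enumerate the primes as $\p_1,\p_2,\dots$, write $t_i = t_{\p_i}$, and put
\begin{equation*}
D_n = C_0(\Omega) \rtimes \langle \p_1,\dots,\p_n \rangle, \qquad
W_n = C_c^\infty(\Omega) \Big/ \sum_{i \leq n} (1-t_i)C_c^\infty(\Omega).
\end{equation*}
We prove by induction that $K_1(D_n)_\CC = 0$ and that the inclusion of $C_0(\Omega)$ induces $W_n \cong K_0(D_n)_\CC$.
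This holds for $n=0$.
If it holds for $n$, the Pimsner-Voiculescu sequence (\cite{PV}, \cite[Theorem 10.2.1]{Bl}) of $D_{n+1} = D_n \rtimes \Z$ becomes
\begin{equation*}
0 \to K_1(D_{n+1})_\CC \to W_n \xrightarrow{\,1-t_{n+1}\,} W_n \to K_0(D_{n+1})_\CC \to 0,
\end{equation*}
where the last map onto $K_0$ is induced by the inclusion.
The module $W_n$ is free over the domain $\CC[t_i^{\pm1} \mid i>n]$, so $1-t_{n+1}$ is injective on it.
This gives the statement for $n+1$.
Since $\bigcup_n D_n$ is dense in $C_0(\Omega) \rtimes J_K$, the lemma follows from the continuity and stability of $K_0$.
\end{proof}

\subsection{Conclusions}
Let $H_\p$ be the image of the map $K_0(B_\p)_\CC \to K_0(B_K)_\CC$ induced by the inclusion.

\begin{thm} \label{main2}
The space $K_0(B_K)_\CC$ has a basis $(e_\chi)$, indexed by the characters of $\GKab$, such that each $H_\p$ is spanned by the $e_\chi$ with $\chi(\p) \neq 1$.
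Consequently, for every $S \subset \cP_K$,
\begin{equation*}
d_K(S) = \dim \Big( K_0(B_K)_\CC \Big/ \sum_{\p \in S} H_\p \Big).
\end{equation*}
\end{thm}
\begin{proof}
By Lemma \ref{free}, we can apply Lemma \ref{pv} to $X_K$ and to $\Omega_\p$.
The two isomorphisms are compatible, because they are induced by inclusions.
So the classes $e_\chi$ of the $f_\chi$ form a basis of $K_0(B_K)_\CC$, and $H_\p$ is spanned by the vectors $(1-\overline{\chi(\p)})e_\chi$.
The formula now follows from \eqref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The hypothesis gives an isomorphism $\theta \colon B_K \to B_L$.
The bijection $\p \mapsto \p'$ of Proposition \ref{primes} satisfies $\theta_*(H_\p) = H_{\p'}$.
By Theorem \ref{main2}, $d_K(S) = d_L(S')$ for all $S$, and so $N\p = N\p'$ by Proposition \ref{norm}.
The Euler products of $\zeta_K$ and $\zeta_L$ therefore agree factor by factor.
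\end{proof}

Note that we recovered the norm of each prime, and hence its inertia degree, as asked at the end of \cite{T2}.
Although it is not needed for Theorem \ref{main1}, we can now also deduce the rigidity theorem of \cite{KT}.
The idea of recovering a field from a distinguished line in an induced representation comes from \cite[Theorem 10.1]{CdSLMS}; see also \cite{Sm}.

\begin{cor}[Kubota-Takeishi] \label{fields}
Under the hypothesis of Theorem \ref{main1}, $K \cong L$.
\end{cor}
\begin{proof}
Regard the absolute Galois groups $G_K$ and $G_L$ as subgroups of $G_\Q$.
Take an odd prime $p$ which splits completely in $K$ and $L$.
Take an integer $a$ of $K$ which is a nonsquare modulo one prime above $p$ and is $1$ modulo the others.
Let $M = K(\sqrt{a})$, let $M'$ be as in the proof of Proposition \ref{norm}, and let $\chi,\chi'$ be the quadratic characters of $M/K$ and $M'/L$.
By \eqref{local}, $\chi(\p) = \chi'(\p')$ for almost all $\p$.
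So the representations $\Ind_{G_K}^{G_\Q}\chi$ and $\Ind_{G_L}^{G_\Q}\chi'$ have the same Frobenius trace $\sum_{N\p = \ell}\chi(\p)$ at almost all rational primes $\ell$.
By Chebotarev's theorem, they are isomorphic.

The first representation is a direct sum of lines indexed by $G_\Q/G_K$, whose stabilizers are the conjugates of $G_K$.
A decomposition group $\Delta \subset G_\Q$ at $p$ lies in all these conjugates.
It acts on the lines by the local components of $\chi$ at the primes above $p$, one line for each prime, and exactly one of these components is nontrivial.
Hence the vectors $gv-v$, for $g \in \Delta$ and all $v$, span a line whose stabilizer is conjugate to $G_K$.
By \eqref{local}, exactly one local component of $\chi'$ above $p$ is nontrivial, so the same stabilizer is conjugate to $G_L$.
Thus $K \cong L$.
\end{proof}

\begin{rmk} \label{units}
There is a further reason to avoid subquotients.
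Theorem 3.16 of the arXiv version of \cite{T2} asserts that $\KK \otimes (C(G_\p) \rtimes J_K^\p)$ is simple and that the range of its trace on $K_0$ is isomorphic to $\Z[1/p]$.
Here $G_\p$ is the Galois group of the maximal abelian extension unramified at all finite primes except $\p$, and $J_K^\p$ is the group of fractional ideals prime to $\p$.
This intermediate statement can fail, because the index computation in \cite[Lemma 3.2]{T2} does not take the global units into account.
For example, let $K = \Q(\sqrt2)$ and $\p \mid 7$.
The totally positive unit $3+2\sqrt2$ topologically generates an open subgroup of $\cO_\p^* = \Z_7^*$.
It lies in the kernel of $\cO_\p^* \to G_\p$, and the cokernel of this map is the narrow class group.
So $G_\p$ is finite, and the algebra is isomorphic to $\KK \otimes C(\mathbb{T}^\infty)$.
The proof given here does not depend on any result of \cite{T2}.
\end{rmk}

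\end{document}
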